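\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sfin}{\mathrm{Sym}_{\mathsf{fin}}}
\newcommand{\one}{\mathbf 1}

\title[Tilings by translates of a single F{\o}lner set]{Tilings of countable amenable groups by translates of a single F{\o}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite subset $F$ of a countable group $G$ is a \emph{monotile} if $G$ can be partitioned into right translates of $F$. Weiss asked whether every countable amenable group has a F{\o}lner sequence of monotiles. The known positive results rest on finite quotients and normal series, so they do not reach infinite finitely generated simple groups. We prove that the answer is positive for every amenable group with a faithful highly transitive action, and that the sequence can then be chosen \emph{congruent}, each term being tiled by the preceding one. This applies to topological full groups of minimal Cantor systems, to the simple amenable groups of Juschenko and Monod, and to the simple groups of intermediate growth of Nekrashevych. We also find F{\o}lner monotiles in every amenable group with a faithful micro-supported action.

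In the last part of the paper $G$ is an arbitrary countable amenable group. We show that the direct product of $G$ with the group of finitary permutations of $\N$ always has a congruent F{\o}lner sequence of monotiles, and that so does a generic countable amenable group.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence of symbols can be cut into blocks of equal lengths, and many constructions in ergodic theory begin with this operation. Over a countable amenable group $G$, long intervals are replaced by F{\o}lner sets, and one normally has to use several of them at once. This is so in the quasitilings of Ornstein and Weiss \cite{OW87}, in the exact tilings of Downarowicz, Huczek and Zhang \cite{DHZ}, and in the tilings which, by a recent theorem of Glasner and Liu \cite{GL}, exist inside every free Cantor action. The difference shows in applications. Downarowicz and Wi\k{e}cek \cite{DW} prove that, when the ergodic measures of a $\Z$-subshift form a closed set, cutting any element into long blocks of equal lengths produces mostly blocks close to ergodic measures. In their theorem for a general amenable group the blocks have many shapes.

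Call $G$ \emph{monotileable} if it has a F{\o}lner sequence of sets each of which tiles $G$ on its own, and \emph{congruent monotileable} if these sets can be nested so that each tiles the next one. The following question goes back to the work of Ornstein and Weiss on the Rokhlin lemma with one tower \cite{OW80}, and is the subject of Weiss' paper \cite{W}.
\begin{enumerate}
\item[($*$)] \emph{Is every countable amenable group monotileable?}
\end{enumerate}
Weiss answered it positively for residually finite groups and showed that monotileability is preserved by extensions, which covers the elementary amenable groups. Congruent monotileability was introduced by Cecchi and Cortez \cite{CC}. It is known for residually finite amenable groups, for virtually nilpotent groups and for locally finite groups; see \cite{CMR} for the present state of this problem and for results on extensions. An infinite finitely generated simple group cannot be built from any of these classes by extensions and increasing unions. To our knowledge, ($*$) has not been answered for any such group.

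We do not settle ($*$) in full. We prove the following three statements about a countable amenable group $G$ (theorems~\ref{thmHT}, \ref{thmMS} and~\ref{thmZ}).
\begin{enumerate}
\item[(A)] \emph{If $G$ has a faithful highly transitive action, then $G$ is congruent monotileable.}
\item[(B)] \emph{If $G$ has a faithful micro-supported action, then $G$ is monotileable.}
\item[(C)] \emph{With no assumption on $G$, the group $G\times\Sfin(\N)$ is congruent monotileable.}
\end{enumerate}
Here $\Sfin$ stands for the group of finitely supported permutations. Statement (A) covers the finitely generated simple groups of Juschenko and Monod \cite{JM} and of Nekrashevych \cite{N18}. By (C), question ($*$) is equivalent to asking whether monotileability passes to direct factors.

The proofs share one idea. If the sets $Tc$, $c\in C$, partition $G$, then so do the finitely many sets $tC$, $t\in T$. We start from such a partition, with $T$ possibly very far from being a F{\o}lner set, and from a symbolic element which looks locally the same around all points of each set $tC$. A local rule applied to this element cuts $G$ into pieces of many shapes, with small boundary on average. The pieces can then be collected into translates of one scattered set, and that set is F{\o}lner. When $C$ is a normal subgroup of finite index, this is close to Weiss' argument for residually finite groups. What is new is that $C$ need not be a subgroup, and that suitable sets $C$ exist in groups with no finite quotients.

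Several tools are borrowed. The local rule is the ``least label'' rule of Broder \cite{B}. The symbolic elements used for (A) come from the action on the space of linear orders, studied by Glasner and Weiss \cite{GW}. The proof of (C) uses the colour reduction of Cole and Vishkin \cite{CV}. A finite nonabelian direct factor was used earlier by Greenfeld and Tao \cite{GT}, for a different purpose, to encode tiling problems over $\Z^2$ by one tile.

Section~\ref{s1} fixes the terminology. In section~\ref{s2} we construct a F{\o}lner monotile from a symbolic element and derive a necessary and sufficient condition for monotileability. Statements (A) and (B) are proved in section~\ref{s3}, and examples follow in section~\ref{s4}. Section~\ref{s5} contains the proof of (C). In section~\ref{s6} we return to decompositions into ergodic blocks and comment on nonamenable groups.

\section{Monotilings of countable amenable groups}\label{s1}

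Throughout sections~\ref{s1}--\ref{s5}, $G$ is a countable amenable group with unit $e$. A nonempty finite set $F\subset G$ is \emph{$(K,\varepsilon)$-invariant} if $|KF\triangle F|<\varepsilon|F|$. A \emph{F{\o}lner sequence} is a sequence of finite sets which is eventually $(K,\varepsilon)$-invariant for each nonempty finite $K$ and each $\varepsilon>0$. We fix a finitely additive probability measure $m$, defined on all subsets of $G$, with $m(gA)=m(A)$ for all $g\in G$ and $A\subset G$. The existence of $m$ and of a F{\o}lner sequence are the only facts about amenability that we use.

\begin{definition}
A \emph{monotiling} of $G$ is a pair $(F,C)$ of subsets of $G$ such that $F$ is finite and the map $(f,c)\mapsto fc$ is a bijection from $F\times C$ onto $G$. The set $F$ is then called a \emph{monotile}. The sets $Fc$, $c\in C$, are the \emph{tiles}, and the sets $fC$, $f\in F$, are the \emph{levels} of the monotiling.
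\end{definition}

Both the tiles and the levels form partitions of $G$, and every level has measure $1/|F|$. A right translate of a $(K,\varepsilon)$-invariant monotile is again a $(K,\varepsilon)$-invariant monotile.

\begin{definition}
The group $G$ is \emph{monotileable} if it has a F{\o}lner sequence $(F_n)$ of monotiles. It is \emph{congruent monotileable} if this sequence can be chosen so that $e\in F_1$, $\bigcup_nF_n=G$, and each $F_{n+1}$ is a disjoint union of right translates of $F_n$, one of which is $F_n$ itself.
\end{definition}

Up to exchanging left and right, the second notion is that of \cite{CC}. Most of its conditions can be arranged afterwards.

\begin{lemma}\label{normalize}
Suppose that $(F_n)$ is a F{\o}lner sequence of monotiles and each $F_{n+1}$ is a disjoint union of right translates of $F_n$. Then $G$ is congruent monotileable.
\end{lemma}
\begin{proof}
Let $E\ni e$ be a right translate of some $F_k$ and let $A\subset G$ be finite. For $j>k$ the set $F_j$ is a disjoint union of sets $Ed$, $d\in D_j$, where $D_j\subset F_j$ and $|D_j|=|F_j|/|E|$. The number of $d\in F_j$ with $Ad\not\subset F_j$ is $o(|F_j|)$. So, for large $j$, some $d\in D_j$ satisfies $Ad\subset F_j$. The set $F_jd^{-1}$ contains $A$ and is a disjoint union of right translates of $E$, one of which is $E$. We repeat this step along an increasing sequence of sets $A$ exhausting $G$.
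\end{proof}

The measure $m$ lets us read the invariance of a monotile from the partition into tiles.

\begin{lemma}\label{boundary}
Let $(F,C)$ be a monotiling and let $K\ni e$ be finite. Suppose that the set of those $g\in G$ for which $Kg$ is not contained in one tile has measure smaller than $\varepsilon/|K|$. Then $F$ is $(K,\varepsilon)$-invariant.
\end{lemma}
\begin{proof}
The set in question is $F^*C$, where $F^*=\{f\in F:Kf\not\subset F\}$. Its measure is $|F^*|/|F|$, and $|KF\triangle F|\le|K||F^*|$.
\end{proof}

\section{Construction of a F{\o}lner monotile from a symbolic element}\label{s2}

A \emph{symbolic element} is a function $x\in\Lambda^G$, where $\Lambda$ is a finite alphabet. For a finite set $R\subset G$, the \emph{$R$-block of $x$ at $g$} is $(x(bg))_{b\in R}\in\Lambda^R$. The indicator function $\one_C$ of a set $C\subset G$ is treated as a symbolic element over $\{0,1\}$.

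\begin{definition}
Let $R\subset G$ be finite and let $\delta>0$. A symbolic element $x$ is called
\begin{enumerate}
\item[a)] \emph{$(R,\delta)$-separating}, if $m(\{g:x(sg)=x(g)\})<\delta$ for every $s\in R\setminus\{e\}$;
\item[b)] \emph{$R$-periodic along a monotiling $(T,C)$}, if the $R$-block of $x$ at $tc$, where $t\in T$ and $c\in C$, depends only on $t$.
\end{enumerate}
\end{definition}

No invariance of $T$ is required in b). We now describe the local rule. Let $\Phi\subset G$ be finite and nonempty, and let both $\Phi$ and $\Lambda$ be linearly ordered. Given $x\in\Lambda^G$ and $g\in G$, let $a_x(g)$ be the first of those $a\in\Phi$ for which the symbol $x(a^{-1}g)$ is least. We put
$$
p_x(g)=a_x(g)^{-1}g.
$$
Thus $p_x(g)$ is a point of $\Phi^{-1}g$ carrying the least symbol. The fibers of $p_x$ are
\begin{equation}\label{fiber}
p_x^{-1}(z)=S_x(z)z,\quad\text{where}\quad S_x(z)=\{a\in\Phi:a_x(az)=a\}.
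\end{equation}
The set $S_x(z)$, which may be empty, is determined by the $\Phi^{-1}\Phi$-block of $x$ at $z$.

\begin{lemma}\label{least}
For every finite set $K\ni e$ and every $\eta>0$ there exist an ordered finite set $\Phi$, a finite set $R\supset\Phi\cup\Phi^{-1}\Phi$ and a number $\delta>0$ with the following property. If $x\in\Lambda^G$ is $(R,\delta)$-separating, then $\Lambda$ can be ordered so that
$$
m(\{g:p_x\text{ is not constant on }Kg\})<\eta.
$$
\end{lemma}
\begin{proof}
Choose $\Phi$ with $\sum_{u\in K}|u\Phi\triangle\Phi|<\frac\eta2|\Phi|$ and order it arbitrarily. Put
$$
\Psi=\Phi^{-1}K,\qquad R=\Phi\cup\Psi\Psi^{-1},\qquad\delta=\frac{\eta}{2|\Psi|^2}.
$$
Let $x$ be $(R,\delta)$-separating, and let $Z$ be the set of those $g$ for which $x$ is not injective on $\Psi g$. For distinct $b,b'\in\Psi$ we have
$$
\{g:x(b'g)=x(bg)\}=b^{-1}\{g:x(b'b^{-1}g)=x(g)\},
$$
and this set has measure smaller than $\delta$. Hence $m(Z)\le\frac\eta2$.

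Order $\Lambda$ uniformly at random, and fix $g\notin Z$ and $u\in K$. The symbols on $\Phi^{-1}g\cup\Phi^{-1}ug$ are distinct, so the position of the least one is uniformly distributed over this union. If that position belongs to both $\Phi^{-1}g$ and $\Phi^{-1}ug$, then $p_x(ug)=p_x(g)$. Therefore $p_x(ug)\ne p_x(g)$ with probability at most
$$
\frac{|\Phi^{-1}\triangle\Phi^{-1}u|}{|\Phi|}=\frac{|u\Phi\triangle\Phi|}{|\Phi|}.
$$
There are finitely many orders, so averaging over them commutes with $m$. The average measure of the set in the assertion is thus at most $m(Z)+\sum_{u\in K}|u\Phi\triangle\Phi|/|\Phi|<\eta$, and some order has the required property.
\end{proof}

The next theorem is the common step in the proofs of (A), (B) and (C). Its last sentence is needed only in section~\ref{s5}.

\begin{theorem}\label{merge}
Let $F$ be a monotile, let $K\ni e$ be finite and let $\varepsilon>0$. There exist a finite set $R\ni e$ and a number $\delta>0$ with the following property.

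Let $(F,C)$ and $(T,C')$ be monotilings and let $x\in\Lambda^G$ be $(R,\delta)$-separating. Assume that $x$ and $\one_C$ are $R$-periodic along $(T,C')$. Then there exists a monotiling $(F',C')$ such that $F'$ is $(K,\varepsilon)$-invariant and is a disjoint union of right translates of $F$.

Moreover, if $(F,\tilde C)$ and $(T,\tilde C')$ are monotilings, $\tilde x\in\Lambda^G$, and for every $t\in T$ the $R$-blocks of $\tilde x$ and $\one_{\tilde C}$ at all points of $t\tilde C'$ equal those of $x$ and $\one_C$ on $tC'$, then $(F',\tilde C')$ is a monotiling as well.
\end{theorem}
\begin{proof}
Take $\Phi$, $R$ and $\delta$ from lemma~\ref{least}, applied to $K'=\{e\}\cup F^{-1}K$ and $\eta=\varepsilon/|K|$. Given $x$, we order $\Lambda$ as in that lemma. By \eqref{fiber}, for every $z\in G$,
$$
C\cap p_x^{-1}(z)=A(z)z,\quad\text{where}\quad A(z)=\{a\in S_x(z):az\in C\}.
$$
The set $A(z)$ is determined by the $R$-blocks of $x$ and $\one_C$ at $z$. It therefore has a constant value $A_t$ on each level $tC'$. The fibers of $p_x$ partition $G$, and every $z\in G$ is uniquely of the form $tc'$. It follows that every element of $C$ is uniquely of the form
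\begin{equation}\label{unique}
atc',\qquad t\in T,\ \ a\in A_t,\ \ c'\in C',
\end{equation}
and that $p_x(atc')=tc'$.

Put $D=\bigcup_{t\in T}A_tt$ and $F'=FD$. By \eqref{unique}, multiplication is a bijection from $D\times C'$ onto $C$. Hence it is a bijection from $F\times D\times C'$ onto $G$. This shows that $(F',C')$ is a monotiling and that the sets $Fd$, $d\in D$, are disjoint.

It remains to check the invariance of $F'$. Suppose that $p_x$ is constant on $K'g$, with value $tc'$. Let $s\in K$ and write $sg=fc$ with $f\in F$ and $c\in C$. Then $c=f^{-1}sg\in K'g$, so $p_x(c)=tc'$. Hence $c\in A_ttc'\subset Dc'$, and $sg\in F'c'$. We have shown that $Kg$ is contained in one tile of $(F',C')$. By the choice of the order on $\Lambda$, this holds for all $g$ outside a set of measure smaller than $\varepsilon/|K|$. By lemma~\ref{boundary}, $F'$ is $(K,\varepsilon)$-invariant.

For the last assertion, apply the same rule, with the same orders, to $\tilde x$ and $\tilde C$. It produces the same sets $A_t$, hence the same $F'$. The proof that $(F',C')$ is a monotiling did not use separation, so it applies to $(F',\tilde C')$.
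\end{proof}

\begin{corollary}\label{criterion}
A countable amenable group is monotileable if and only if, for every finite set $R\ni e$ and every $\delta>0$, there exists an $(R,\delta)$-separating symbolic element which is $R$-periodic along some monotiling.
\end{corollary}
\begin{proof}
Sufficiency is theorem~\ref{merge} for $(F,C)=(\{e\},G)$.

Conversely, let $G$ be monotileable. Choose a monotiling $(F,C)$ for which the set $F^\circ=\{f\in F:R^{-1}f\subset F\}$ has more than $(1-\delta)|F|$ elements. For $f\in F$ and $c\in C$ let $x(fc)=f$ if $f\in F^\circ$, and $x(fc)=*$ otherwise. Let $b\in R$. If $bfc=f'c'$ with $f'\in F^\circ$ and $c'\in C$, then $fc=(b^{-1}f')c'\in Fc'$, so $c'=c$ and $f'=bf$. Thus $x(bfc)$ equals $bf$ when $bf\in F^\circ$, and $*$ otherwise. Hence $x$ is $R$-periodic along $(F,C)$, and $x(bg)\ne x(g)$ for all $g\in F^\circ C$ and $b\in R\setminus\{e\}$.
\end{proof}

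\section{Highly transitive groups and micro-supported groups}\label{s3}

\subsection{Highly transitive groups.}
An action of $G$ on an infinite set $\Omega$ is \emph{highly transitive} if every bijection between two finite subsets of $\Omega$ is the restriction of an element of $G$. We fix such an action, assume that it is faithful, and fix any linear order $<$ on $\Omega$.

For a finite set $W\subset\Omega$ we define a symbolic element $x_W$, whose alphabet is the set of linear orders on $W$. The symbol $x_W(g)$ is the order in which
$$
w\text{ precedes }w'\iff g^{-1}w<g^{-1}w'.
$$
Note that $w$ precedes $w'$ in $x_W(bg)$ if and only if $g^{-1}(b^{-1}w)<g^{-1}(b^{-1}w')$. Hence
\begin{equation}\label{determine}
x_W(bg)\text{ is determined by }x_{W'}(g)\text{ whenever }b^{-1}W\subset W'.
\end{equation}
We put $C_W=\{g:x_W(g)=x_W(e)\}$.

\begin{lemma}\label{orders}
There exists a monotiling $(T_W,C_W)$ whose levels are the fibers of $x_W$. In particular, each linear order on $W$ is the value of $x_W$ on a set of measure $1/|W|!$.
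\end{lemma}
\begin{proof}
For each permutation of $W$ choose one element of $G$ which induces it, and let $T_W$ be the set of the chosen elements. If $tW=W$, then $x_W(tg)$ is the image of the order $x_W(g)$ under $t$. Applying this to $t$ and to $t^{-1}$, we see that $tC_W$ is the entire fiber over the image of $x_W(e)$ under $t$. The permutations of $W$ act freely and transitively on the linear orders on $W$, so every fiber is obtained exactly once.
\end{proof}

\begin{lemma}\label{ordersep}
Let $R\subset G$ be finite and let $\delta>0$. There exists a finite set $W^*\subset\Omega$ such that $x_W$ is $(R,\delta)$-separating for every finite $W\supset W^*$.
\end{lemma}
\begin{proof}
It is enough to treat one element $s\ne e$. Choose $k$ with $2/(k+1)!<\delta$ and a point $w$ moved by $s$. Put $w_j=s^{-j}w$ and $W^*=\{w_0,\dots,w_k\}$. Consecutive points $w_j$ are distinct. If $W\supset W^*$ and $x_W(sg)=x_W(g)$, then for $0\le j<k$ we have
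$$
g^{-1}w_j<g^{-1}w_{j+1}\iff g^{-1}w_{j+1}<g^{-1}w_{j+2}.
$$
So the sequence $g^{-1}w_0,\dots,g^{-1}w_k$ is strictly monotone. This is impossible if two of the points $w_0,\dots,w_k$ coincide. Otherwise it leaves two values for $x_{W^*}(g)$, and by lemma~\ref{orders} it happens on a set of measure $2/(k+1)!$.
\end{proof}

\begin{theorem}\label{thmHT}
Every countable amenable group which has a faithful highly transitive action on an infinite set is congruent monotileable.
\end{theorem}
\begin{proof}
Let $K_1\subset K_2\subset\dots$ be finite sets containing $e$ and exhausting $G$. We construct monotilings $(F_n,C_{W_n})$ by induction. We start with $F_0=\{e\}$ and a one-point set $W_0$, for which $C_{W_0}=G$.

Given $(F_n,C_{W_n})$, take $R$ and $\delta$ from theorem~\ref{merge}, applied to $F_n$, $K_{n+1}$ and $\frac1{n+1}$. By lemma~\ref{ordersep}, there is a finite set $W\supset W_n$ such that $x_W$ is $(R,\delta)$-separating. Put $W_{n+1}=R^{-1}W$. By \eqref{determine}, the $R$-blocks of $x_W$ and of $\one_{C_{W_n}}$ at $g$ are determined by $x_{W_{n+1}}(g)$. By lemma~\ref{orders}, both elements are then $R$-periodic along $(T_{W_{n+1}},C_{W_{n+1}})$.

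Theorem~\ref{merge} gives a monotiling $(F_{n+1},C_{W_{n+1}})$ in which $F_{n+1}$ is $(K_{n+1},\frac1{n+1})$-invariant and is a disjoint union of right translates of $F_n$. The assertion follows from lemma~\ref{normalize}.
\end{proof}

\subsection{Micro-supported groups.}
A faithful action of $G$ by homeomorphisms of a nonempty Hausdorff space $X$ is \emph{micro-supported} if for every nonempty open set $U\subset X$ some element $h\ne e$ acts as the identity outside $U$. Such a space has no isolated points. No transitivity is assumed.

\begin{theorem}\label{thmMS}
Every countable amenable group which has a faithful micro-supported action is monotileable.
\end{theorem}
\begin{proof}
We verify the condition of corollary~\ref{criterion} for a finite set $R\ni e$ and $\delta>0$. Choose $n$ with $2^{-n}<\delta$ and put $I=(R\setminus\{e\})\times\{1,\dots,n\}$. For each $i=(s,l)\in I$ choose a nonempty open set $U_i$ disjoint from $s^{-1}U_i$. After shrinking these sets we may assume that, for all $i,j\in I$ and $b,b'\in R$,
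\begin{equation}\label{sites}
b^{-1}U_i\cap b'^{-1}U_j=\varnothing,\quad\text{or else}\quad i=j\text{ and }b^{-1}|_{U_i}=b'^{-1}|_{U_i}.
\end{equation}
Indeed, if the second alternative fails, there are $z\in U_i$ and $z'\in U_j$ with $b^{-1}z\ne b'^{-1}z'$, and with $z=z'$ in case $i=j$. Passing to small neighbourhoods of $z$ and $z'$ gives the first alternative. Both alternatives survive further shrinking, and there are finitely many conditions.

Choose $h_i\ne e$ acting as the identity outside $U_i$. Let $q_i$ be the order of $h_i$ if it is finite, and let $q_i=2$ otherwise. The group $L_i$ of all elements fixing $U_i$ pointwise commutes with $h_i$ and meets $\langle h_i\rangle$ trivially. So there is a homomorphism $\langle h_i\rangle L_i\to\Z/q_i\Z$ which sends $h_i$ to $1$ and $L_i$ to $0$. Using representatives of the right cosets of $\langle h_i\rangle L_i$, we obtain a function $\lambda_i:G\to\Z/q_i\Z$ with
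\begin{equation}\label{lamp}
\lambda_i(h_ig)=\lambda_i(g)+1,\qquad\lambda_i(dg)=\lambda_i(g)\qquad(g\in G,\ d\in L_i).
\end{equation}
Our symbolic element is $x(g)=(\lambda_i(g))_{i\in I}$.

Let $\mathcal V$ be the family of the sets $b^{-1}U_i$, where $b\in R$ and $i\in I$. By \eqref{sites}, distinct members of $\mathcal V$ are disjoint. For each $V\in\mathcal V$ fix a representation $V=b^{-1}U_i$ and put
$$
\lambda_V(g)=\lambda_i(bg),\qquad h_V=b^{-1}h_ib,\qquad q_V=q_i.
$$
Any other representation has the form $V=b'^{-1}U_i$ with $b'b^{-1}\in L_i$. By \eqref{lamp}, it gives the same function $\lambda_V$. Clearly $\lambda_V(h_Vg)=\lambda_V(g)+1$. If $V'\ne V$, then $bh_{V'}b^{-1}$ is the identity outside $bV'$, and $bV'$ is disjoint from $bV=U_i$. Hence $bh_{V'}b^{-1}\in L_i$ and $\lambda_V(h_{V'}g)=\lambda_V(g)$.

Consider the map
$$
\Theta=(\lambda_V)_{V\in\mathcal V}:G\to Q=\prod_{V\in\mathcal V}\Z/q_V\Z.
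$$
We have shown that left multiplication by $h_V$ adds $1$ to the coordinate $V$ of $\Theta$ and leaves the other coordinates unchanged. So for every $\theta\in Q$ there is a product $t_\theta$ of the elements $h_V$ such that $\Theta(t_\theta g)=\Theta(g)+\theta$ for all $g$. Then $T=\{t_\theta:\theta\in Q\}$ and $C=\Theta^{-1}(0)$ form a monotiling whose levels are the fibers of $\Theta$. The $R$-block of $x$ at $g$ is determined by $\Theta(g)$, so $x$ is $R$-periodic along $(T,C)$.

The levels have equal measures, so the functions $\lambda_V$ are independent and uniformly distributed under $m$. Fix $s\in R\setminus\{e\}$. The equality $x(sg)=x(g)$ implies $\lambda_{s^{-1}U_i}(g)=\lambda_{U_i}(g)$ for the $n$ indices $i=(s,l)$. These $n$ equations involve $2n$ distinct members of $\mathcal V$. They hold simultaneously on a set of measure at most $2^{-n}<\delta$.
\end{proof}

\section{Examples}\label{s4}

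\begin{example}\label{full}
Let a countable group $\Gamma$ act minimally on the Cantor set $X$. The \emph{topological full group} $[[\Gamma]]$ consists of the homeomorphisms of $X$ which locally coincide with elements of $\Gamma$. Whenever $U$ is clopen and the sets $U,\gamma_1U,\gamma_2U$ are disjoint, $[[\Gamma]]$ contains the element which permutes them cyclically by $\gamma_1$, $\gamma_2\gamma_1^{-1}$ and $\gamma_2^{-1}$, and fixes all other points. These elements generate the \emph{alternating group} $\mathsf A(\Gamma)$ of \cite{N19}.

Let $\mathsf A(\Gamma)\subset G\subset[[\Gamma]]$ and let $\Omega$ be a $\Gamma$-orbit. It is $G$-invariant, infinite and dense, so $G$ acts on it faithfully. Taking $U$ small, we can realize any $3$-cycle of a finite set $W\subset\Omega$, and hence any even permutation of $W$. Every bijection between finite subsets of $\Omega$ extends to an even permutation of a larger finite set. So the action is highly transitive, as is well known. By theorem~\ref{thmHT}, \emph{every amenable group between $\mathsf A(\Gamma)$ and $[[\Gamma]]$ is congruent monotileable.}
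\end{example}

For $\Gamma=\Z$ the topological full group is amenable \cite{JM}. Its commutator subgroup contains $\mathsf A(\Z)$, is simple, and is finitely generated when the system is a subshift \cite{M}. The finitely generated simple torsion groups of intermediate growth constructed in \cite{N18} are also of the form $\mathsf A(\Gamma)$. This gives the following corollary.

\begin{corollary}
The topological full group of every minimal homeomorphism of the Cantor set is congruent monotileable, and so is its commutator subgroup. There exist infinite finitely generated simple groups which are congruent monotileable, among them torsion groups of intermediate growth.
\end{corollary}

\begin{example}
Let $G$ be any infinite countable amenable group. The left translations and the finitary permutations of $G$ generate the amenable group $\Sfin(G)\rtimes G$. Its action on $G$ is faithful and highly transitive, so it is congruent monotileable. If $S$ generates $G$, then this group is generated by $S$ and the transpositions of $e$ and $s$, $s\in S\setminus\{e\}$. Thus every finitely generated amenable group is a retract of a finitely generated congruent monotileable group.
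\end{example}

\section{Arbitrary amenable groups as direct factors}\label{s5}

In this section the role of high transitivity is played by symmetric groups which commute with a given finite part of $G$. For a finite set $P\subset G$, we call a symbolic element $x$ \emph{$P$-proper} if $x(ug)\ne x(g)$ for all $g\in G$ and $u\in P\setminus\{e\}$. If $P$ is symmetric and contains $e$, then choosing the symbols one at a time gives a $P$-proper element over any alphabet with at least $|P|$ symbols.

\begin{definition}
A \emph{frame} is a pair $(R,H)$, where $R\ni e$ is a finite symmetric subset of $G$ and $H$ is a subgroup of $G$ which centralizes $R$ and is identified with $\Sym(N)$ for some $N\ge\max\{3,|R^2|\}$. An \emph{$(R,H)$-colouring} is an $R^2$-proper element $x\in\{1,\dots,N\}^G$ such that
$$
x(hg)=h(x(g))\qquad(h\in H,\ g\in G).
$$
\end{definition}

The center of $H$ is trivial, so $H\cap R^2=\{e\}$. With each frame we fix an injective block $B\in\{1,\dots,N\}^R$. We also fix a set $T\subset H$ such that $t\mapsto t\circ B$ is a bijection from $T$ onto the set of all injective blocks with domain $R$. For an $(R,H)$-colouring $x$, let $C(x)$ be the set of points at which the $R$-block of $x$ is $B$.

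\begin{lemma}\label{framelevels}
For every $(R,H)$-colouring $x$, the pair $(T,C(x))$ is a monotiling, and the $R$-block of $x$ at each point of $tC(x)$ is $t\circ B$.
\end{lemma}
\begin{proof}
All $R$-blocks of $x$ are injective. For $b\in R$ and $h\in H$ we have $x(bhg)=x(hbg)=h(x(bg))$. Thus $tC(x)$ is exactly the set of points at which the $R$-block is $t\circ B$.
\end{proof}

To obtain congruence, we have to produce a colouring for one frame from a colouring for a larger frame. By a \emph{block code with window $E$} we mean a rule which computes $x(g)$ from the $E$-block of $y$ at $g$, in the same way for all $y$ and $g$.

\begin{lemma}\label{reduce}
Let $(R,H)$ be a frame and let $P\supset R^2H$ be finite and symmetric. For every sufficiently large $r$ there is a block code with window $P^{r-2}$ which turns every $P$-proper element $y\in\{1,\dots,|P|^{2r}\}^G$ into an $(R,H)$-colouring. In particular, $(R,H)$-colourings exist.
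\end{lemma}
\begin{proof}
We first reduce the alphabet, following \cite{CV}. Suppose that the symbols of a $P$-proper element $y$ are binary words of length $k$. For $u\in P\setminus\{e\}$, record the first position at which $y(g)$ and $y(ug)$ differ, together with the digit of $y(g)$ at that position. Let $y'(g)$ be the list of these records, indexed by $u$. If $y'(g)$ and $y'(ug)$ had the same record with index $u$, then $y(g)$ and $y(ug)$ would have the same digit at a position where they differ. So $y'$ is $P$-proper. It is obtained by a block code with window $P$, and its alphabet has at most $(2k)^{|P|}$ symbols.

Initially $k=O(r)$, and after one reduction $k=O(\log r)$. After a second reduction we have a $P$-proper element $y''\in\{1,\dots,M\}^G$, where $M=O((\log r)^{|P|})$.

Now we define $x$ in $M$ stages, colouring entire cosets $Hg$. At stage $j$ we consider all $g$ such that $y''(g)=j$ and $Hg$ is not yet coloured. We let $x(g)$ be the least element of $\{1,\dots,N\}$ not assigned at earlier stages to any point of $R^2g$. It exists because $N\ge|R^2|$. We then put $x(hg)=h(x(g))$ for $h\in H$. After stage $M$ all of $G$ is coloured.

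If $g\ne g'$ are considered at the same stage, then $g'\notin Pg$, so $Hg'$ is disjoint from $R^2Hg$. Hence $x$ is well defined. Since also $H\cap R^2=\{e\}$, two points which differ by an element $u\in R^2\setminus\{e\}$ are never coloured at the same stage. Write the later of them as $hg$, with $g$ as above. As $R^2$ is symmetric, the earlier one has the form $uhg=hug$ with $u\in R^2\setminus\{e\}$. Then $ug$ was also coloured earlier, and
$$
x(uhg)=h(x(ug))\ne h(x(g))=x(hg).
$$
So $x$ is an $(R,H)$-colouring.

By induction on $j$, the state of a point after stage $j$ is determined by the $P^j$-block of $y''$ at that point. Thus $x$ is obtained from $y$ by a block code with window $P^{M+2}$, and $M+2\le r-2$ for large $r$.
\end{proof}

\begin{theorem}\label{thmZ}
Let $G$ be a countable amenable group in which the centralizer of every finite set contains a copy of $\Sym(N)$ for every $N$. Then $G$ is congruent monotileable. In particular, $G_0\times\Sfin(\N)$ is congruent monotileable for every countable amenable group $G_0$.
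\end{theorem}
\begin{proof}
Let $K_1\subset K_2\subset\dots$ be finite sets containing $e$ and exhausting $G$. We construct monotiles $F_n$ and frames $(R_n,H_n)$, with the associated objects $B_n$, $T_n$ and $C_n(\cdot)$, so that
\begin{equation}\label{induct}
(F_n,C_n(x))\text{ is a monotiling for every }(R_n,H_n)\text{-colouring }x.
\end{equation}
By lemma~\ref{framelevels}, we can start with any frame $(R_0,H_0)$ and $F_0=T_0$.

Given $F_n$ and $(R_n,H_n)$, take $R$ and $\delta$ from theorem~\ref{merge}, applied to $F_n$, $K_{n+1}$ and $\frac1{n+1}$. Let $P$ be a finite symmetric set containing $R\cup R_n^2H_n$. Lemma~\ref{reduce} provides a number $r$ and a block code $\pi$ with window $P^{r-2}$. Put $R_{n+1}=P^r$, and let $H_{n+1}$ be a copy of $\Sym(|P|^{2r})$ centralizing $P$. Then $(R_{n+1},H_{n+1})$ is a frame.

Let $y$ be any $(R_{n+1},H_{n+1})$-colouring. It is $P$-proper, hence $(R,\delta)$-separating, and $\pi(y)$ is an $(R_n,H_n)$-colouring. Put $C=C_n(\pi(y))$. By \eqref{induct}, $(F_n,C)$ is a monotiling. Since $R_nR\subset P^2$, the $R$-block of $\one_C$ at $g$ is determined by the $P^2$-block of $\pi(y)$ at $g$. Therefore the $R$-blocks of $y$ and $\one_C$ at $g$ are functions of the $R_{n+1}$-block of $y$ at $g$, and these functions do not depend on $y$. By lemma~\ref{framelevels}, the latter block equals $t\circ B_{n+1}$ on the level $tC_{n+1}(y)$. So $y$ and $\one_C$ are $R$-periodic along $(T_{n+1},C_{n+1}(y))$, and their $R$-blocks on the level indexed by $t$ are the same for all $y$.

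We apply theorem~\ref{merge} to one such $y$. It gives a $(K_{n+1},\frac1{n+1})$-invariant monotile $F_{n+1}$ which is a disjoint union of right translates of $F_n$. By the last assertion of that theorem, \eqref{induct} holds for $n+1$. Lemma~\ref{normalize} now shows that $G$ is congruent monotileable.

Finally, $G_0\times\Sfin(\N)$ is amenable. Each of its finite subsets lies in some $G_0\times\Sym(\{1,\dots,k\})$, which is centralized by the permutations of $\{k+1,\dots,k+N\}$.
\end{proof}

\begin{corollary}
All countable amenable groups are monotileable if and only if the class of monotileable amenable groups is closed under taking direct factors. Here ``direct factors'' may be replaced by ``subgroups'' or by ``quotients''. The same holds for congruent monotileability.
\end{corollary}

The multiplication tables of amenable groups on the set $\N$ form a Polish space under pointwise convergence (see \cite{GKL}).

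\begin{corollary}
In this space the congruent monotileable groups form a residual set.
\end{corollary}
\begin{proof}
Fix $k$ and $N$. The set of tables in which a copy of $\Sym(N)$ centralizes $\{1,\dots,k\}$ is open. It is dense, because any finite part of a table of $G$ extends to a table of $G\times\Sym(N)$. Theorem~\ref{thmZ} applies to every group in the intersection of these sets.
\end{proof}

\section{Final remarks}\label{s6}

We first return to decompositions into ergodic blocks. Let $G$ be congruent monotileable, with $F_{n+1}$ the disjoint union of the sets $F_nd$, $d\in D_n$. Consider all sequences of monotilings $(F_n,C_n)$ satisfying $C_n=D_nC_{n+1}$. They form a closed shift-invariant set, which is nonempty by compactness. In the terminology of \cite{DW}, this is a F{\o}lner, deterministic system of dynamical tilings with one shape for each $n$. The theorems of \cite[section~5]{DW} apply to it. Thus, for the groups in theorems~\ref{thmHT} and~\ref{thmZ}, every element of a $G$-subshift with a closed set of ergodic measures can be cut into blocks of the single shape $F_n$. For large $n$, the blocks lying outside a given neighbourhood of the ergodic measures cover a set of arbitrarily small upper Banach density.

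Next, part of the method does not need amenability. Chou \cite{Ch} considered the property that every finite subset of a group is contained in a monotile. \emph{Every countable group with a faithful highly transitive or micro-supported action has this property.} To see this, let $\Phi\ni e$ be finite and put $R=\Phi^{-1}\Phi$. The constructions of section~\ref{s3} give an element $x$ which is $R$-periodic along a monotiling. The separation estimates there only count levels, so we can arrange that, for each $s\in R\setminus\{e\}$, the equality $x(sg)=x(g)$ holds on a fraction of the levels smaller than $1/|R|$. Then some $z$ satisfies $x(sz)\ne x(z)$ for all these $s$. If we order the alphabet so that $x(z)$ is least, we get $p_x^{-1}(z)=\Phi z$. The first two paragraphs of the proof of theorem~\ref{merge}, with this $\Phi$, this order and $(F,C)=(\{e\},G)$, now produce a monotiling with a tile containing $\Phi z$.

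This applies to Thompson's groups $F$, $T$ and $V$. Hull and Osin \cite{HO} proved that every countable acylindrically hyperbolic group has a highly transitive action with finite kernel, and the preimage of a monotile under a quotient map with finite kernel is a monotile. So we also recover, for countable groups, the theorem of MacManus and Mineh \cite{MM} that acylindrically hyperbolic groups have Chou's property.

Question ($*$) itself remains open. By corollary~\ref{criterion}, what is missing is a source of separating symbolic elements which are $R$-periodic along some monotiling, F{\o}lner or not. Each of our three constructions draws them from subgroups of $G$, and we know of no substitute in a group with few subgroups. We also do not know whether the monotiles in theorem~\ref{thmMS} can be made congruent.

\begin{thebibliography}{OW87}

\bibitem[B]{B} A.~Z. Broder, \emph{On the resemblance and containment of documents}, in: Compression and Complexity of Sequences 1997, IEEE, 21--29.

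\bibitem[CC]{CC} P.~Cecchi and M.~I. Cortez, \emph{Invariant measures for actions of congruent monotileable amenable groups}, Groups Geom. Dyn. \textbf{13} (2019), 821--839.

\bibitem[CMR]{CMR} P.~Cecchi-Bernales, E.~Molina and C.~Rivas, \emph{Extensions of congruent monotileable (and amenable) groups}, arXiv:2611.34879.

\bibitem[Ch]{Ch} C.~Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem[CV]{CV} R.~Cole and U.~Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), 32--53.

\bibitem[DHZ]{DHZ} T.~Downarowicz, D.~Huczek and G.~Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. \textbf{747} (2019), 277--298.

\bibitem[DW]{DW} T.~Downarowicz and M.~Wi\k{e}cek, \emph{Decomposition of a symbolic element over a countable amenable group into blocks approximating ergodic measures}, arXiv:2004.02946.

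\bibitem[GL]{GL} E.~Glasner and C.~Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem[GW]{GW} E.~Glasner and B.~Weiss, \emph{Minimal actions of the group $\mathbb S(\Z)$ of permutations of the integers}, Geom. Funct. Anal. \textbf{12} (2002), 964--988.

\bibitem[GKL]{GKL} I.~Goldbring, S.~Kunnawalkam Elayavalli and Y.~Lodha, \emph{Generic algebraic properties in spaces of enumerated groups}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[GT]{GT} R.~Greenfeld and T.~Tao, \emph{Undecidable translational tilings with only two tiles, or one nonabelian tile}, Discrete Comput. Geom. \textbf{70} (2023).

\bibitem[HO]{HO} M.~Hull and D.~Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. \textbf{216} (2016), 307--353.

\bibitem[JM]{JM} K.~Juschenko and N.~Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. \textbf{178} (2013), 775--787.

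\bibitem[MM]{MM} J.~MacManus and L.~Mineh, \emph{Tiling in some nonpositively curved groups}, preprint, 2024.

\bibitem[M]{M} H.~Matui, \emph{Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. \textbf{17} (2006), 231--251.

\bibitem[N18]{N18} V.~Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. \textbf{187} (2018), 667--719.

\bibitem[N19]{N19} V.~Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 707--732.

\bibitem[OW80]{OW80} D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. \textbf{2} (1980), 161--164.

\bibitem[OW87]{OW87} D.~S. Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

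\bibitem[W]{W} B.~Weiss, \emph{Monotileable amenable groups}, in: Topology, Ergodic Theory, Real Algebraic Geometry, Amer. Math. Soc. Transl. Ser.~2, vol.~202, 2001, 257--262.

\end{thebibliography}

\end{document}
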